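\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\ab}{\overline{\alpha}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\GQp}{G_{\Q_p}}
\newcommand{\GS}{G_{\Q,p}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
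\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\len}{length}

\begin{document}

\title{Counting locally induced Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rb$ be a two-dimensional mod $p$ representation of $\Gal(\Qbar/\Q)$ which is unramified outside $\{p,\infty\}$ and locally induced at $p$. Bao studied the lifts with the same two properties when $\rb$ is exceptional and certain class numbers are prime to $p$. We count these lifts, over local fields of either characteristic, without either hypothesis. Up to twist and conjugacy they are finite in number, whether $\rb$ is odd or even. For odd $\rb$ their weighted number is the sum of the slopes of the eigenforms of minimal weight giving rise to $\rb$. For odd exceptional $\rb$ we prove a class number formula for the lifts of infinite projective image. There are none if and only if the adjoint part of a class group vanishes and a normalized $p$-adic logarithm of a global unit is nonzero modulo $p$.
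\end{abstract}

\maketitle

\section{Introduction}

Fix an odd prime $p$. Let $K$ be the unramified quadratic extension of $\Q_p$, and let $\GS$ be the Galois group of the largest extension of $\Q$ unramified outside $\{p,\infty\}$. A two-dimensional representation of $\GS$ is \emph{locally induced} if its restriction to $\GQp$ is induced from a character of $G_K$. Bao \cite{Bao} raised the following problem.

\begin{question*}
Which irreducible representations $\rho:\GS\to\GL_2(\Qbar_p)$ are locally induced?
\end{question*}

A level one eigenform with $a_p=0$ would give an example. Calegari and Sardari \cite{CS} showed that there are finitely many such eigenforms for each $p$, by an argument which gives no bound. Bao considered the case where the residual representation is \emph{exceptional}, meaning that its image has order prime to $p$. Her first theorem says that $a_p\ne0$ for the eigenforms in this case. Her second says that $\rho$ has finite image up to twist, provided that certain class numbers are prime to $p$. We replace this sufficient condition by a count which needs no hypothesis on class numbers, and we also treat residual representations which are not exceptional.

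Let $\rb:\GS\to\GL_2(\F)$ be locally induced, with $\F$ a large enough finite field of characteristic $p$, and put $\OO=W(\F)$. A \emph{lift} of $\rb$ will always mean a locally induced representation $\GS\to\GL_2(\OO_E)$ reducing to $\rb$, where $E$ is a local field and $\OO_E$ is a local $\OO$-algebra. We allow $E$ to have characteristic $p$, but then we discard the twists of $\rb\otimes E$.

Let $R$ be the universal ring of locally induced deformations whose determinant is the Teichm\"uller lift of $\det\rb$. It is an algebra over $\Lambda=\OO[[T]]$, where $1+T$ is an eigenvalue of a fixed element of wild inertia (see \S\ref{ring}). After a twist, each lift gives a map $R\to\OO_E$. We call the kernel $\q$ the \emph{class} of the lift. Two lifts in characteristic zero have the same class exactly when they differ by a twist and an automorphism of $\Qbar_p$ over $\OO$. For $t\in p\OO$ we count a class with the weight
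\[
n_t(\q)=\len(R_\q)\cdot\len\bigl(R/(\q,T-t)\bigr)\in\{1,2,\dots,\infty\}.
\]

Suppose that $\rb$ is exceptional. Lifting its image gives a lift $\rho_0:\GS\to\GL_2(\OO)$ with finite image, whose class we denote by $\wp$. Choose a basis in which $\rho_0(G_K)$ is diagonal, and put $A=\ad^0\rho_0$ and $H=\diag\{1,-1\}\in A$. Let $L$ be the field cut out by the projectivization of $\rb$, and let $G=\Gal(L/\Q)$. For a unit $u\in\OO_L^\times$ set
\[
\ell(u)=\frac1p\sum_{g\in G}\log_p(gu)\,\rho_0(g)^{-1}H\rho_0(g).
\]
We will see that $\ell(u)\in A$. Our two invariants are
\[
c=\len_\OO\,(\Cl(L)\otimes A)_G,\qquad
r=\sup\{j:\ell(u)\in p^jA\text{ for all }u\in\OO_L^\times\}.
\]

\begin{thm}\label{ThmExc}
Suppose that $\rb$ is exceptional. Then $r$ is finite, there are finitely many classes of lifts, and every class other than $\wp$ has infinite projective image. Moreover:
\begin{enumerate}
\item[(a)] The module $\wp/\wp^2$ has length $c+r$. Thus $R=\OO$ if and only if $c=r=0$, and in that case every lift is a twist of $\rho_0$.
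\item[(b)] If $c=0$, there are at most $r$ classes other than $\wp$.
\item[(c)] If $\rb$ is odd, there are at most $(p+3)^2/96$ classes, and
\[
\sum_{\q\ne\wp}n_0(\q)=r+c+s.
\]
Here $s$ is the length of the $\OO$-torsion submodule of $R/(T)$. It satisfies $s\geq c$, and $s=0$ if $c=0$. In particular, all lifts have finite image up to twist if and only if $c=r=0$.
\end{enumerate}
\end{thm}

We now drop the assumption on the image. An odd $\rb$ has a twist which comes from a level one eigenform of weight $k\le(p+3)/2$, and we call this twist \emph{normalized of weight $k$} (Lemma \ref{global}). We write $t_k\in p\OO$ for the value of $T$ at the local crystalline representation of weight $k$ with $a_p=0$.

\begin{thm}\label{ThmGen}
For every locally induced $\rb$, odd or even, $R$ is a finitely generated torsion $\Lambda$-module. Hence there are finitely many classes, and finitely many lifts to $\Qbar_p$ up to twist. If $\rb$ is odd and normalized of weight $k$, then $R$ is a complete intersection of dimension one, so that a lift exists, and
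\[
\sum_{\q}n_{t_k}(\q)=\sum_f v_p(a_p(f)),
\]
where $f$ runs over the level one eigenforms of weight $k$ with $\rb_f\cong\rb$.
\end{thm}

For odd $\rb$, the first assertion is essentially due to Calegari and Sardari. The formula makes their bound on the number of eigenforms explicit, subject to a finite computation.

\begin{cor}\label{CorEff}
Let $N_p=\sum_{k\le(p+3)/2}v_p\bigl(\det(T_p\mid S_k(\SL_2(\Z)))\bigr)$. In all weights together, at most $N_p$ level one eigenforms have $a_p=0$. If none of them has weight at most $(p+3)/2$, then $N_p\le(p+5)^3/1152$.
\end{cor}

In the exceptional case $G$ is $S_4$ or $A_5$. Our last result says that the class group often plays no role at all. It uses the following statement, which is a consequence of the extended Riemann hypothesis and is Theorem 17.1 of the recent preprint \cite{Liu}. Nothing else in this paper depends on it.
\begin{itemize}
\item[(Z)] There is a $\delta>0$ such that no finite order Hecke $L$-function of a number field vanishes for $\operatorname{Re}z>1-\delta$.
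\end{itemize}

\begin{thm}\label{ThmClass}
Assume \textup{(Z)}. There is a constant $p_0$ with the following property. If $p>p_0$ and $\rb$ is exceptional, with either $G\cong S_4$, or $G\cong A_5$ and $p\equiv\pm2\pmod5$, then $c=0$.
\end{thm}

\begin{example}
Let $p=59$ and let $\rb$ come from the cusp form of weight $16$. This is the exceptional representation of \cite[Example 1.0.3]{Bao}. One has $v_{59}(a_{59})=1$ by \cite{BC}. By Theorem \ref{ThmGen}, $\wp$ is the only class, and so $c=r=0$.
\end{example}

\begin{remark}
Bao's hypothesis on class numbers implies $c=0$ (see the start of \S\ref{ProofClass}). She deduces from it that the tangent space of $R$ vanishes, which by Theorem \ref{ThmExc}(a) would also give $r=0$. We were unable to justify one step of that deduction. The proof of \cite[Lemma 3.2.2]{Bao} considers a cohomology class which, on the decomposition group at $p$, takes values in the line $\F H$. It asserts that the class takes values in the same line at every place above $p$ of the decomposition field. At the place conjugate to the given one by $g$, however, the line is $g(\F H)$. We therefore do not use \cite[Theorem 1.0.2]{Bao}.
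\end{remark}

\begin{remark}
We do not know an exceptional $\rb$ with $c+r>0$, and we do not know whether lifts in characteristic $p$ ever exist. So we do not decide whether every lift of an exceptional $\rb$ to $\Qbar_p$ has finite image up to twist. The condition $c=r=0$ is sufficient for this. We prove it to be necessary only when $\rb$ is odd and both characteristics are admitted.
\end{remark}

\subsection*{Sketch of the proof}
The ring $R$ is finite over $\Lambda$ by a theorem of Allen and Calegari. If it were not torsion, every value of $T$ would occur. For odd $\rb$ we get a contradiction in weight one, following Ghate and Vatsal \cite{GV} and \cite{CS}. For even $\rb$ we get one in regular weight. When $\rb$ is odd, a count of relations as in \cite{Bockle} shows that $R$ is a complete intersection. The two formulas then come from the fibres of $R$ at $T=t_k$ and at $T=0$. The first fibre is a Hecke algebra modulo $T_p$. Near the second we use class field theory, as Boston and Mazur \cite{BM} did for unrestricted deformations. The use of the Baker--Brumer theorem at an Artin point follows Bella\"iche and Dimitrov \cite{BD}.

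Section 2 recalls the results we quote, describes $\rb$, and proves Theorem \ref{ThmClass}. Section 3 studies $R$ and proves the remaining statements.

\subsection*{Notation and Conventions}
We fix an embedding $\Qbar\subset\Qbar_p$, and hence a decomposition group $\GQp$ with inertia group $I_p$. We view $\OO$ as a subring of $\Qbar_p$ and normalize $v_p(p)=1$. The field $\F$ contains $\F_{p^2}$ and the eigenvalues of all elements of the image of $\rb$. Representations are continuous. Eigenforms are cuspidal, of level one, with coefficients in $\Qbar_p$ and $a_1=1$.

The cyclotomic character is $\epsilon$ and its reduction is $\omega$. We identify characters of $G_K$ with characters of $K^\times$, and a prime denotes conjugation by $\Gal(K/\Q_p)$. The character $\epsilon_2$ of $K^\times$ is the identity on $\OO_K^\times$ and sends $p$ to $1$. Its reduction is $\omega_2$, and $\omega_2^{1+p}=\omega$ on $I_p$.

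\section{Galois Representations}

\subsection{Preliminaries}
We state the main results that we quote, in the cases where we need them.

\begin{thm}\label{Forms}
\leavevmode
\begin{enumerate}
\item[(a)] \textup{(Scholl \cite{Scholl})} If $f$ is an eigenform of weight $k$, then $\rho_f|_{\GQp}$ is crystalline with Hodge--Tate weights $0,k-1$ and Frobenius polynomial $X^2-a_p(f)X+p^{k-1}$.
\item[(b)] \textup{(Breuil \cite[\S3.1]{Breuil})} A crystalline representation with these weights and Frobenius polynomial $X^2+p^{k-1}$ is an unramified twist of $\Ind_{G_K}^{\GQp}\epsilon_2^{k-1}$.
\item[(c)] \textup{(Hatada \cite{Hatada})} Every eigenform satisfies $a_p(f)\equiv1+p\pmod 8$.
\item[(d)] \textup{(Khare \cite{Khare})} An odd absolutely irreducible representation $\GS\to\GL_2(\F)$ whose restriction to $I_p$ is $\omega_2^{k-1}\oplus\omega_2^{p(k-1)}$, with $2\le k\le p$, comes from an eigenform of weight $k$.
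\end{enumerate}
\end{thm}

\begin{thm}\label{Lifting}
Let $p\ge11$. Let $\rb:\GS\to\GL_2(\F)$ be such that $\rb|_{\GQp}$ and $\ad^0\rb|_{G_{\Q(\zeta_p)}}$ are absolutely irreducible.
\begin{enumerate}
\item[(a)] \textup{(Allen--Calegari \cite[Theorem 1]{AC})} Consider the deformations of $\rb$ which cut out an extension of the field cut out by $\rb$ that is unramified at all finite places. Their universal ring is finite over $\OO$.
\item[(b)] \textup{(Pilloni--Stroh \cite{PS})} If $\rho:\GS\to\GL_2(\Qbar_p)$ is odd, reduces to $\rb$, and has $\rho(I_p)$ finite, then $\rho$ has finite image.
\item[(c)] \textup{(Calegari \cite[Theorem 1.2]{Cal})} If $\rho:\GS\to\GL_2(\Qbar_p)$ reduces to $\rb$ and is potentially semistable at $p$ with distinct Hodge--Tate weights, then $\rho$ is odd.
\item[(d)] \textup{(Diamond--Flach--Guo \cite[\S3]{DFG})} Suppose that $\rb$ comes from an eigenform of weight $k<p$. The universal ring of deformations of $\rb$ which have determinant $\epsilon^{k-1}$ and are Fontaine--Laffaille at $p$ is the localized Hecke algebra $\TT$ of weight $k$ and level one. In particular it is reduced and finite free over $\OO$, and its $\Qbar_p$-points are the eigenforms $f$ of weight $k$ with $\rb_f\cong\rb$.
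\end{enumerate}
\end{thm}

We also use the Baker--Brumer theorem \cite{Brumer}, in this form: for a number field $L\subset\Qbar$, the $\Qbar$-linear map $\log_p:\OO_L^\times\otimes\Qbar\to\Qbar_p$ is injective.

\subsection{Locally induced Galois representations}
From now on $\rb|_{\GQp}=\Ind_{G_K}^{\GQp}\ab$. Write $\ab|_{I_p}=\omega_2^a$. Whether or not $\rb$ is exceptional, let $G=\Gal(L/\Q)$ be its projective image. Let $D$ and $I$ be the images of $\GQp$ and $I_p$ in $G$. The next lemma is essentially in \cite[\S2.2]{Bao}.

\begin{lem}\label{local}
We have $\ab\ne\ab'$, so $\rb|_{\GQp}$ is absolutely irreducible. The group $I$ is cyclic of order $d=(p+1)/\gcd(a,p+1)\ge2$, and $D$ is dihedral of order $2d$. The representation $\rb$ is odd if and only if $a$ is odd.
\end{lem}

\begin{proof}
If $\ab=\ab'$, then $I$ is trivial and $D$ has order two, so $L$ is a nontrivial extension of $\Q$ unramified at all primes. This is impossible. The character $\ab/\ab'$ is trivial on $\Q_p^\times$, so it has the same image as its restriction $\omega_2^{a(1-p)}$ to $I_p$. This gives the statements about $I$ and $D$. Finally, a character of $\GS$ is determined by its restriction to $I_p$, so $\det\rb=\omega^a$.
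\end{proof}

\begin{remark}\label{reduction}
Let $\rho:\GS\to\GL_2(\Qbar_p)$ be locally induced. If $\rho$ is odd or has exceptional reduction, then its reduction is locally induced. Indeed, the reduction has the same semisimplification on $\GQp$ as some $\Ind\ab$. In the exceptional case it is semisimple on $\GQp$. In the odd case $a$ is odd, so $\Ind\ab$ is irreducible.
\end{remark}

\subsection{The fixed field of $\rb$}

\begin{lem}\label{global}
\leavevmode
\begin{enumerate}
\item[(a)] The group $G$ is $S_4$, $A_5$, $\PSL_2(\F_q)$ or $\PGL_2(\F_q)$, with $q$ a power of $p$. The hypotheses of Theorem \ref{Lifting} hold.
\item[(b)] If $\rb$ is odd, then after a twist by a power of $\omega$ and an exchange of $\ab$ and $\ab'$ we have $a=k-1$ with $2\le k\le(p+3)/2$, and $\rb$ comes from an eigenform of weight $k$.
\item[(c)] If $\rb$ is odd and exceptional, then $p\not\equiv7\pmod8$.
\end{enumerate}
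\end{lem}

\begin{proof}
For (b), twisting by $\omega$ adds $p+1$ to $a$, and exchanging the characters replaces $a$ by $pa\equiv-a\pmod{p+1}$. So we can arrange $1\le a\le(p+1)/2$ and apply Theorem \ref{Forms}(d). Since $k\ge12$, this also shows that $p\ge 23$ when $\rb$ is odd.

For (a), we first exclude the dihedral groups and $A_4$, as in \cite[Lemma 2.3.1]{Bao}. Every subfield of $L$ other than $\Q$ is ramified at $p$, and $L$ has at most one quadratic subfield. If $G$ is dihedral of order $2n$, then $n$ is therefore odd and $d$ is even. This is impossible, because $2d$ divides $2n$. If $G=A_4$, its cyclic cubic subfield shows that $3\mid d$, but $A_4$ has no dihedral subgroup of order divisible by $6$. Dickson's classification now gives the list in (a), and $|G|\ge24$.

Suppose that $\rb$ is even and $p\le7$. Then $L$ is totally real and $d$ divides $(p+1)/2$. The root discriminant of $L$ is $p^{1-1/d}\le7^{3/4}<5$. But Minkowski's lower bound $(n^n/n!)^{2/n}$ for a totally real field of degree $n\geq24$ exceeds $5$. Hence $p\ge11$ in all cases. The image of $G_{\Q(\zeta_p)}$ contains the commutator subgroup of $G$. This is $A_4$, $A_5$ or $\PSL_2(\F_q)$, and it acts absolutely irreducibly on $\ad^0\rb$.

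Part (c) is the argument of \cite[\S2.4]{Bao}. Since $a$ is odd, $d$ and $p+1$ are divisible by the same power of $2$. Since $d$ is the order of an element of $S_4$ or $A_5$, it is at most $5$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmClass}}\label{ProofClass}
If $G=S_4$, let $J\subset G$ be cyclic of order $4$ and put $e=1$. If $G=A_5$, let $J$ be cyclic of order $5$ and put $e=2$. The normalizer $J'$ of $J$ is dihedral, and it is the only subgroup strictly between $J$ and $G$. Put $M=L^J$ and $M'=L^{J'}$, and let $\psi$ be the character of the quadratic extension $M/M'$. The representation $\Ind_{J'}^G\psi$ is the sum of the $e$ representations of $G$ as a group of rotations of $\mathbf R^3$, one of which is $\ad^0\rho_0$. In each of them, $J$ fixes exactly a line, and $J'$ acts on this line by $\psi$.

Let $C$ be the Sylow $p$-subgroup of $\Cl(L)$. As $p\nmid|G|$, the Sylow $p$-subgroups of $\Cl(M)$ and $\Cl(M')$ are $C^J$ and $C^{J'}$. Suppose that $c>0$. Then $\ad^0\rb$ is a constituent of $C\otimes\F$, so $p$ divides $|C^J/C^{J'}|$. In particular $p$ divides $h_M$, which is one of the class numbers in Bao's hypothesis. If $G=A_5$ and $p\equiv\pm2\pmod 5$, then the Frobenius twist of $\ad^0\rb$ is a second constituent, because $\sqrt5\notin\F_p$. Thus $p^e$ divides $|C^J/C^{J'}|$ in both cases of the theorem. Since $h_{M'}$ divides $2h_M$, we get
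\begin{equation}\label{lower}
h_M/h_{M'}\ge p^e/2.
\end{equation}

We now bound this ratio from above, with implied constants depending only on $\delta$. The group $I$ is cyclic, nontrivial and tame, so each rotation representation has conductor $p^2$. The discriminants of $M$ and $M'$ therefore have ratio $\pm p^{2e}$, and the class number formula gives
\begin{equation}\label{upper}
h_M/h_{M'}\ll p^e\,L(1,\psi)\,\Reg_{M'}/\Reg_M.
\end{equation}

We bound $L(1,\psi)$ by Littlewood's method. We may assume $\delta<1/2$. Write $\log L(z,\psi)=\sum b_mm^{-z}$, where $b_m$ is supported on prime powers and $|b_m|\le6$. By (Z), the convexity bound and the Borel--Carath\'eodory inequality, $\log L(z,\psi)\ll\log(p(2+|z|))$ for $\operatorname{Re}z\ge1-\delta/2$. Moving the integral of $\log L(1+z,\psi)\Gamma(z)x^z$ from the line $\operatorname{Re}z=1$ to the line $\operatorname{Re}z=-\delta/2$ gives
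\[
\log L(1,\psi)=\sum_m\frac{b_m}{m}\exp(-m/x)+O(x^{-\delta/2}\log p).
\]
The sum is at most $6\log\log x+O(1)$. Taking $x=(\log p)^{2/\delta}$ gives $L(1,\psi)\ll(\log\log p)^6$.

Next let $V$ be the group of units of $M$ whose norm to $M'$ is a root of unity. Its rank is the dimension of the invariants of complex conjugation on $\Ind_{J'}^G\psi$, which is positive. In the logarithmic embedding, $V$ is orthogonal to $\OO_{M'}^\times$, and $V\cdot\OO_{M'}^\times$ contains the square of every unit. Hence the covolume of $V$ is $\ll\Reg_M/\Reg_{M'}$. An element $u\in V$ of infinite order does not lie in $M'$, so it generates $M$. Its discriminant is then a nonzero multiple of $p$, and so its logarithmic embedding has length $\gg\log p$. Minkowski's theorem gives $\Reg_M/\Reg_{M'}\gg\log p$.

Now \eqref{upper} reads $h_M/h_{M'}\ll p^e(\log\log p)^6/\log p$. This contradicts \eqref{lower} for large $p$.\qed

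\section{A Galois Deformation Problem}

\subsection{The deformation ring associated to $\rb$}\label{ring}
Let $\chi$ and $\alpha_0$ be the Teichm\"uller lifts of $\det\rb$ and $\ab$. Let $R^{\rm glob}$ and $R^{\rm loc}$ be the universal rings for deformations with determinant $\chi$ of $\rb$ and of $\rb|_{\GQp}$ \cite{Mazur}. Let $\eta$ be the quadratic character of $K/\Q_p$.

The induced deformations of $\rb|_{\GQp}$ to an Artinian ring $B$ are the representations $\Ind(\alpha_0\beta)$ with $\beta:K^\times\to1+\m_B$. The determinant is $\eta\cdot(\alpha_0\beta)|_{\Q_p^\times}$, so it equals $\chi$ exactly when $\beta$ is trivial on $\Q_p^\times$. The pro-$p$ part $\Gamma$ of $K^\times/\Q_p^\times$ may be identified with the group of elements of norm one in $1+p\OO_K$. Fix a topological generator $\gamma$ of this group, so that $v_p(\gamma-1)=1$. The induced deformations with determinant $\chi$ are then classified by
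\[
\Lambda=\OO[[\Gamma]]=\OO[[T]],\qquad 1+T=\beta(\gamma).
\]
Since $\ab\ne\ab'$, the deformation determines $\beta$, so $\Lambda$ is a quotient of $R^{\rm loc}$ (compare \cite[Lemma 2.3.2]{CS}). The ring of the introduction, which is also the ring studied in \cite{Bao}, is
\[
R=R^{\rm glob}\otimes_{R^{\rm loc}}\Lambda.
\]
It is topologically generated over $\OO$ by traces.

Let $\rho$ be a lift to $\OO_E$. Twisting by the square root of $\chi/\det\rho$ with values in $1+\m_E$, we make its determinant $\chi$. Some element of the abelian group $\rho(G_K)$ has distinct eigenvalues modulo $\m_E$. Diagonalizing it over $\OO_E$ diagonalizes $\rho(G_K)$, and the other coset of $G_K$ exchanges the two lines. So $\rho|_{\GQp}$ is induced over $\OO_E$, and $\rho$ gives a map $R\to\OO_E$. By our convention in characteristic $p$, its kernel is not the maximal ideal. Conversely, a prime $\q$ with $\dim R/\q=1$ is the class of a lift to the normalization of $R/\q$.

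\begin{prop}\label{torsion}
The ring $R$ is a finitely generated torsion $\Lambda$-module.
\end{prop}

\begin{proof}
Over $R/(T)$ the local representation is $\Ind\alpha_0$, which has the same kernel as $\rb|_{\GQp}$. So $R/(T)$ is finite over $\OO$ by Theorem \ref{Lifting}(a), and $R$ is finite over $\Lambda$ by Nakayama's lemma.

Suppose that $R$ is not torsion. Then $\Spec R\to\Spec\Lambda$ is surjective. Hence, for every $t\in\Qbar_p$ with $v_p(t)>0$, there is a lift $\rho$ to $\Qbar_p$ with $\beta(\gamma)=1+t$.

If $\rb$ is odd, take $1+t=\zeta_p$. Then $\rho(I_p)$ is finite, so $\rho$ has finite image by Theorem \ref{Lifting}(b). Its projective image is a finite subgroup of $\PGL_2(\Qbar_p)$ with an element of order $p>5$, so it is cyclic or dihedral. The same is then true of its quotient $G$, contradicting Lemma \ref{global}(a).

If $\rb$ is even, take $1+t=\gamma^2$. Then $\alpha_0\beta$ agrees with $\epsilon_2/\epsilon_2'$ on $1+p\OO_K$. So $\rho$ is potentially crystalline with Hodge--Tate weights $1$ and $-1$, contradicting Theorem \ref{Lifting}(c).
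\end{proof}

\begin{prop}\label{CI}
If $\rb$ is odd, then $R\cong\OO[[x_1,\dots,x_n]]/(f_1,\dots,f_n)$ for a regular sequence $f_1,\dots,f_n$.
\end{prop}

\begin{proof}
The characters of $I_p$ on $\ad^0\rb$ have order dividing $p+1$, while $\omega$ has order $p-1>2$. Hence $H^0(\GQp,\ad^0\rb(1))=0$. By local duality and the local Euler characteristic formula, $R^{\rm loc}$ is a power series ring over $\OO$ in three variables. The kernel of $R^{\rm loc}\to\Lambda$ is therefore generated by two elements.

Let $n=\dim H^1(\GS,\ad^0\rb)$. Since $\rb$ is odd, the global Euler characteristic formula gives $\dim H^2(\GS,\ad^0\rb)=n-2$. So $R^{\rm glob}$ is a quotient of $\OO[[x_1,\dots,x_n]]$ by $n-2$ relations \cite{Mazur}, and $R$ is a quotient by $n$ relations. As $\dim R\le1$ by Proposition \ref{torsion}, these relations form a regular sequence.
\end{proof}

For odd $\rb$, the classes are thus the minimal primes of $R$, and $R$ has no other associated primes. We will use the following standard formula \cite[Lemma A.2.7]{Fulton}. If $N$ is a finitely generated $R$-module and $y\in\m_R$ acts injectively on $N$, then
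\begin{equation}\label{mult}
\len(N/yN)=\sum_{\q}\len(N_\q)\cdot\len\bigl(R/(\q,y)\bigr),
\end{equation}
where $\q$ runs over the minimal primes of $R$ in the support of $N$.

\subsection{The fibre in weight $k$}
Characters of $\GQp$ are trivial on $\gamma$, because $\gamma$ has norm one. So if a twist of $\Ind\epsilon_2^{k'-1}$ defines a point $T=t$ of $\Lambda$, then
\begin{equation}\label{tk}
t=\gamma^{\pm(k'-1)}-1\in p\OO.
\end{equation}
In this subsection $\rb$ is odd and normalized of weight $k$. The following proof produces such a point with $k'=k$, and this is the point $t_k$ of the introduction.

\begin{prop}\label{fibre}
The length of $R/(T-t_k)$ is $\sum_fv_p(a_p(f))$, where $f$ runs over the eigenforms of weight $k$ with $\rb_f\cong\rb$.
\end{prop}

\begin{proof}
Twisting identifies deformations of determinant $\chi$ with deformations of determinant $\epsilon^{k-1}$. We first find the quotient of $R^{\rm loc}$ cut out by the Fontaine--Laffaille condition \cite{FL}.

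Such a deformation to $B$, with any determinant, corresponds to a free $B$-module $N$ of rank two with a rank one summand $Be_1$ and maps $\varphi_{k-1}:Be_1\to N$ and $\varphi_0:N\to N$. The images of these maps span $N$, and $\varphi_0(e_1)=p^{k-1}\varphi_{k-1}(e_1)$. Put $e_2=\varphi_{k-1}(e_1)$. The reduction of $N$ has no subobject of rank one, so $e_1,e_2$ is a basis. Write
\[
\varphi_0(e_2)=-y e_1+x e_2.
\]
Then $y$ is a unit. Also $x\in\m_B$, since otherwise $\varphi_0(e_2)$ would span a subobject of the reduction. The pair $(x,y)$ does not depend on the choice of $e_1$, and it determines $N$. Every pair lifting the residual one occurs.

So the universal ring is a power series ring in two variables. At its $\Qbar_p$-points the Frobenius polynomial is $X^2-xX+p^{k-1}y$. The determinant is thus $\epsilon^{k-1}$ times the unramified character with value $y^{\pm1}$ on Frobenius, at these points and hence universally. Fixing the determinant to be $\epsilon^{k-1}$ means setting $y=1$. The quotient of $R^{\rm loc}$ we want is therefore $\OO[[x]]$.

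By Theorem \ref{Forms}(b), the $\OO$-point $x=0$ is a twist of $\Ind\epsilon_2^{k-1}$. It is thus a point $T=t_k$ of $\Lambda$, and $\OO[[x]]/(x)=\Lambda/(T-t_k)$ as quotients of $R^{\rm loc}$. Tensoring with $R^{\rm glob}$ and applying Theorem \ref{Lifting}(d), we obtain
\[
R/(T-t_k)\cong\TT/(x).
\]
The length of the right side is the valuation of the determinant of $x$ on the free $\OO$-module $\TT$. Since $\TT$ is reduced, Theorem \ref{Forms}(a) shows that this determinant is $\prod_fa_p(f)$.
\end{proof}

\subsection{Proofs of Theorem \ref{ThmGen} and Corollary \ref{CorEff}}
By Proposition \ref{torsion}, $\dim R\le1$ and $R[1/p]$ is finite-dimensional over $\Q_p$. This gives the finiteness statements. Let $\rb$ be odd and normalized of weight $k$. By Proposition \ref{CI}, $R$ is a complete intersection of dimension one. We have
\[
\sum_\q n_{t_k}(\q)=\len R/(T-t_k).
\]
Indeed, both sides are infinite if $T-t_k$ lies in a minimal prime, and otherwise this is \eqref{mult} with $N=R$. Proposition \ref{fibre} completes the proof of the theorem.

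For the corollary, we may assume that $N_p$ is finite. Let $h$ be an eigenform of any weight with $a_p(h)=0$. By Theorem \ref{Forms}(a,b), Remark \ref{reduction} and Lemma \ref{global}(b), a twist of $\rho_h$ is a $\Qbar_p$-point of the ring $R$ attached to some normalized $\rb$. Different eigenforms give different points. To see this, suppose that $\rho_{h_1}\cong\rho_{h_2}\otimes\theta$. Then $\theta$ is a crystalline character of $\GS$, hence a power of $\epsilon$, and the Hodge--Tate weights force $\theta=1$.

For a class $\q$ of characteristic zero, the length of $R/(\q,T-t_k)$ is the sum of $v_p(T-t_k)$ over the $\Qbar_p$-points of $R/\q$. By \eqref{tk}, each point coming from an eigenform contributes at least $1$. Summing the formula of Theorem \ref{ThmGen} over all normalized $\rb$ bounds the number of eigenforms $h$ by $N_p$.

Finally, $\dim S_k(\SL_2(\Z))\le k/12$, and for $p\ge5$ Deligne's bound gives $|a_p|\le2p^{(k-1)/2}\le p^{k/2}$. So if the integer $\det(T_p\mid S_k(\SL_2(\Z)))$ is nonzero, then
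\begin{equation}\label{Deligne}
v_p\bigl(\det(T_p\mid S_k(\SL_2(\Z)))\bigr)\le k^2/24.
\end{equation}
The sum of $k^2/24$ over even $k\le(p+3)/2$ is at most $(p+5)^3/1152$. For $p=3$ we have $N_p=0$.\qed

\subsection{The cotangent space at $\rho_0$}
From now on $\rb$ is exceptional.

\begin{lem}\label{Artin}
A lift with finite projective image is a twist of $\rho_0$.
\end{lem}

\begin{proof}
We may assume that the lift $\rho$ has determinant $\chi$, so that its image is finite. In characteristic $p$ its traces would be constants, hence equal to those of $\rb$, and we have discarded this case. In characteristic zero, the projective image of $\rho$ is a finite subgroup of $\PGL_2(\Qbar_p)$ with quotient $G=S_4$ or $A_5$, so it is isomorphic to $G$. An element of the image of $\rho$ which reduces to the identity is then a scalar of determinant one, and hence trivial. So $\rho$ factors through the image of $\rb$. This group has order prime to $p$, so $\rho\cong\rho_0$.
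\end{proof}

\begin{prop}\label{cotangent}
We have $\ell(u)\in A$ for all $u\in\OO_L^\times$, and $r$ is finite. There is an exact sequence
\[
0\to\OO/p^r\to\wp/\wp^2\to(\Cl(L)\otimes A)_G\to0,
\]
and the submodule $\OO/p^r$ is generated by the image of $T$.
\end{prop}

\begin{proof}
Put $Q=\OO[1/p]/\OO$. As a $D$-module, $A=\OO H\oplus W$, where $W$ consists of the antidiagonal matrices and $D$ acts on $H$ by $\eta$. Consider deformations of $\rho_0|_{\GQp}$ to $\OO\oplus(\OO/p^j)\varepsilon$, where $\varepsilon^2=0$. The class of $\Ind(\alpha_0(1+\varepsilon b))$ restricts to $bH$ on $G_K$. So the induced deformations form the subgroup
\[
\Hom(\Gamma,\OO/p^j)=H^1(\GQp,(\OO/p^j)H)\subset H^1(\GQp,A/p^j).
\]
It follows that $\Hom_\OO(\wp/\wp^2,Q)$ is the kernel of
\begin{equation}\label{Selmer}
H^1(\GS,A\otimes Q)\to H^1(\GQp,W\otimes Q),
\end{equation}
and that the homomorphisms killing $T$ are the classes which vanish on $\GQp$.

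Let $X$ be the Galois group of the maximal abelian pro-$p$ extension of $L$ unramified outside $p$. Let $w$ be the place of $L$ given by our embedding, and let $U_w$ be the group of principal units of $L_w$. Since $p\nmid|G|$, inflation-restriction gives
\[
H^1(\GS,A\otimes Q)=\Hom_G(X,A\otimes Q),\qquad
H^1(\GQp,A\otimes Q)=\Hom_D(U_w,A\otimes Q).
\]
For the second equality, note that the pro-$p$ completion of $L_w^\times$ is an extension of the trivial module $\Z_p$ by $U_w$, and that $(A\otimes Q)^D=0$ by Lemma \ref{local}.

For a finitely generated $\Z_p[G]$-module $N$, write $N_A=(N\otimes A)_G$. This functor is exact, and the trace pairing on $A$ identifies $\Hom_G(N,A\otimes Q)$ with $\Hom_\OO(N_A,Q)$. Dualizing \eqref{Selmer}, we see that $\wp/\wp^2$ is the quotient of $X_A$ by the image of $(U_w\otimes W)_D$. Likewise $\wp/(\wp^2,T)$ is the quotient of $X_A$ by the image of $(U_w\otimes A)_D$. Class field theory gives an exact sequence
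\[
\OO_L^\times\otimes\Z_p\to\Ind_D^GU_w\to X\to\Cl(L)\otimes\Z_p\to0.
\]
We apply $N\mapsto N_A$ and divide by $(U_w\otimes W)_D$, and obtain an exact sequence
\begin{equation}\label{four}
(\OO_L^\times\otimes A)_G\to(U_w\otimes\OO H)_D\to\wp/\wp^2\to(\Cl(L)\otimes A)_G\to0.
\end{equation}
The image of the second map is generated by $T$.

We now compute the first map. The extension $L_w/K$ has Galois group $I$, of order prime to $p$. So the norm identifies $(U_w)_I$ with $1+p\OO_K$, and $p^{-1}\log_p$ identifies this with $\OO_K\cong\Z_p\oplus\Z_p(\eta)$. A generator of the second summand is a unit of $\OO_K\subset\OO$. Hence
\[
u\otimes H\longmapsto\frac1p\sum_{\sigma\in D}\eta(\sigma)\log_p(\sigma u)
\]
is an isomorphism $(U_w\otimes\OO H)_D\to\OO$. For $u\in\OO_L^\times$ and $Y\in A$, the image of $u\otimes Y$ in $(U_w\otimes A)_D$ is $\sum_{g\in D\backslash G}gu\otimes gY$. The component of $gY$ along $H$ is $\frac12\tr(H\cdot gY)H$. So the image of $u\otimes Y$ in $\OO$ is
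\[
\frac1{2p}\sum_{g\in G}\tr(H\cdot gY)\log_p(gu)=\tfrac12\tr(\ell(u)Y).
\]
As the trace pairing on $A$ is perfect, $\ell(u)\in A$, and the first map of \eqref{four} has image $p^r\OO$ (which means $0$ if $r=\infty$).

It remains to show that $\ell$ is not identically zero. After conjugating by a diagonal matrix over $\Qbar_p$, which fixes $H$, we may assume that $\rho_0$ has algebraic entries. Let $\phi(g)$ be the upper left entry of $\rho_0(g)^{-1}H\rho_0(g)$, and put $\xi=\sum_g\phi(g)g\in\Qbar[G]$. If $\ell=0$, then $\xi$ kills $\OO_L^\times\otimes\Qbar$ by the Baker--Brumer theorem. But $\phi$ is a nonzero matrix coefficient of the irreducible self-dual representation $\ad^0\rho_0$. By Schur orthogonality, $\xi$ does not kill this representation. By Dirichlet's unit theorem, its multiplicity in $\OO_L^\times\otimes\Qbar$ is the dimension of its invariants under complex conjugation, which is $1$ or $3$. This is a contradiction.
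\end{proof}

\subsection{Proof of Theorem \ref{ThmExc}}
The opening assertions follow from Proposition \ref{cotangent}, Theorem \ref{ThmGen} and Lemma \ref{Artin}. Part (a) follows from Proposition \ref{cotangent}, since $\wp/\wp^2=0$ if and only if $\wp=0$. The same proposition shows that $\wp/(\wp^2,T)$ has length $c$. By Nakayama's lemma, we conclude that
\begin{equation}\label{s}
\len(\wp/TR)\ge c,\qquad\text{and}\qquad\wp=TR\ \text{ if }c=0.
\end{equation}

For (b), suppose that $c=0$. Then $\Lambda\to R$ is surjective by \eqref{s}. Its kernel has the form $T\mathfrak a$ for an ideal $\mathfrak a$ of $\Lambda$, and $\wp/\wp^2\cong\Lambda/(T,\mathfrak a)$. By (a), some $g\in\mathfrak a$ has $v_p(g(0))=r$. Each class other than $\wp$ corresponds to a prime factor of $g$ in the factorial ring $\Lambda$. The constant term of such a factor is divisible by $p$, so there are at most $r$ of them.

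For (c), let $\rb$ be odd. Twisting $\rb$ changes nothing in the statement, so we may assume that it is normalized of weight $k$. By Lemma \ref{global}(c) and Theorem \ref{Forms}(c), the operator $T_p$ is invertible on $S_k(\SL_2(\Z))$. Theorem \ref{ThmGen} and \eqref{Deligne} then bound the number of classes by $k^2/24\le(p+3)^2/96$.

We prove the formula by computing the length of $\wp/T\wp$ in two ways. First, $T$ lies in no minimal prime $\q\ne\wp$. Indeed, $R/(p,T)$ is finite, so such a class would have characteristic zero. It would have finite image on inertia, hence finite image by Theorem \ref{Lifting}(b), contradicting Lemma \ref{Artin}. Next, $\wp R_\wp=0$, because $\wp/\wp^2$ is finite. So the associated primes of the $R$-module $\wp$ are the minimal primes $\q\neq\wp$, and $\wp_\q=R_\q$ at each of them. Hence $T$ acts injectively on $\wp$, and \eqref{mult} gives
\begin{equation}\label{first}
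\len(\wp/T\wp)=\sum_{\q\ne\wp}n_0(\q)<\infty.
\end{equation}

Now consider the chain $T\wp\subset TR\subset\wp$. The module $\wp/TR$ is finite by \eqref{first}, and $R/(T)=\OO\oplus\wp/TR$. So $\wp/TR$ has length $s$, and \eqref{s} gives the assertions about $s$. Let $\pi:R\to\OO$ be the map with kernel $\wp$. Multiplication by $T$ gives an isomorphism
\[
\OO/\pi(\Ann T)\cong TR/T\wp.
\]
If $yT=0$, then $y\wp\subset\wp$ is killed by $T$, so it is zero. Thus $\Ann T=\Ann\wp$.

We compute this ideal by a classical argument of Tate and Wiebe. Write $R=P/(f_1,\dots,f_n)$ with $P=\OO[[x_1,\dots,x_n]]$ as in Proposition \ref{CI}, choosing the variables so that $\pi(x_i)=0$. Then $f_i=\sum_jb_{ij}x_j$ with $b_{ij}\in P$. Since the $f_i$ form a regular sequence, there is a natural isomorphism $\Hom_R(N,R)\cong\Ext^n_P(N,P)$ for $R$-modules $N$. It identifies the inclusion $\Ann\wp\subset R$ with the map $\Ext^n_P(\OO,P)\to\Ext^n_P(R,P)$ induced by $\pi$. Comparing the Koszul resolutions of $\OO$ and $R$ shows that this map is multiplication by $\det(b_{ij})$. So $\det(b_{ij})$ generates $\Ann\wp$.

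On the other hand, $(\pi(b_{ij}))$ is a presentation matrix for the $\OO$-module $\wp/\wp^2$. By (a), its determinant has valuation $c+r$. Therefore $TR/T\wp$ has length $c+r$, and $\wp/T\wp$ has length $r+c+s$. Together with \eqref{first}, this proves the formula. Its left side vanishes exactly when $\wp$ is the only class, and its right side vanishes exactly when $c=r=0$. In view of Lemma \ref{Artin}, this gives the last assertion.\qed

\end{document}
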